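# Quasi-lisse vertex algebras at Langlands dual levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović and Milas constructed simple vertex algebras $\mathcal C_p$ extending $L_{-2+1/p}(\mathfrak{sl}_2)\otimes L_{-2-p}(\mathfrak{sl}_2)$. They conjectured that these are quasi-lisse and that analogues exist in types ADE. We construct such an algebra for every simple Lie algebra $\mathfrak g$ and every $p\ge1$. We prove that all of them are quasi-lisse, with associated variety of dimension $2\dim\mathfrak g$.

## 1. Introduction

### Previous results

The main theorem of [AM] gives, for each $p\ge 1$, a simple vertex algebra
$$\mathcal C_p=\bigoplus_{\ell\ge0}L_{-2+1/p}(\mathfrak{sl}_2,\ell)\otimes L_{-2-p}(\mathfrak{sl}_2,p\ell).$$
For $2\le p\le5$ it is shown there to be quasi-lisse, by identifying it with a $\beta\gamma$-system, an affine vertex algebra or a $W$-algebra. Three statements are left as conjectures:

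1. $\mathcal C_p$ is quasi-lisse for all $p$ [AM, §9].
2. An analogous simple vertex algebra $\mathcal C_{p,\mathfrak g}$ exists for $\mathfrak g$ of type ADE [AM, §10].
3. $\mathcal C_{2,\mathfrak{sl}_3}\cong L_{-5/2}(F_4)$ [AM, §10].

To my knowledge these have remained open. We prove all three, and extend the first two to every simple Lie algebra.

### Results

Let $\mathfrak g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak t$, Weyl group $W$, simple roots $\alpha_i$ and lacing number $r$. Normalize the form $(\,,)$ so that long roots have square length $2$, and identify $\mathfrak t^*=\mathfrak t$. Let $\check Q\subset\check P$ be the coroot and coweight lattices, $\varpi_i$ the fundamental coweights, and $\rho,\check\rho$ the half-sums of positive roots and coroots. Put $\lambda^*=-w_0\lambda$. The Langlands dual $\check{\mathfrak g}$ has Cartan subalgebra $\mathfrak t$ and roots $\check\alpha$.

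Fix $p\ge1$. For $\lambda\in\check P_+$ set
$$\check k=-h^\vee(\check{\mathfrak g})+\frac1{rp},\qquad k=-h^\vee(\mathfrak g)-p,\qquad \mathcal C(\lambda)=L_{\check k}(\check{\mathfrak g},\lambda)\otimes L_k(\mathfrak g,p\lambda).$$
The lowest conformal weight space $E_\lambda$ of $\mathcal C(\lambda)$ has weight
$$\Delta_\lambda=(\lambda,p\check\rho-\rho)\in\tfrac12\mathbb Z_{\ge0}.$$
This is positive for $\lambda\neq0$ unless $r=p=1$.

**Theorem A.** *For every simple $\mathfrak g$ and every $p\ge1$ there is a simple vertex algebra*
$$\mathcal C_{p,\mathfrak g}=\bigoplus_{\lambda\in\check P_+}\mathcal C(\lambda)$$
*in which $\mathcal C(0)$ is conformally embedded, and such that*
$$\mathcal C(\varpi_i)\cdot\mathcal C(\lambda)\supset\mathcal C(\lambda+\varpi_i)\quad\text{for all } i,\lambda.\tag{$*$}$$

For $\mathfrak g$ of type ADE, twisting the first factor by the Chevalley involution gives exactly the decomposition conjectured in [AM].

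**Theorem B.** *Every vertex algebra with the properties in Theorem A is strongly generated by $\check{\mathfrak g}\oplus\mathfrak g$ and the spaces $E_{\varpi_i}$. It is quasi-lisse, and its associated variety has dimension $2\dim\mathfrak g$.*

Property $(*)$ for $\mathcal C_p$ is proved in [AM, §3], so Theorem B applies to the original algebras.

**Corollary C.** *The algebra $\mathcal C_p$ is quasi-lisse for every $p$, with six-dimensional associated variety. Moreover $\mathcal C_{2,\mathfrak{sl}_3}\cong L_{-5/2}(F_4)$.*

Section 2 proves Theorem A by gluing the Beilinson–Drinfeld chiral Hecke algebra to an affine Feigin–Tipunin algebra. Sections 3–5 prove Theorem B and are independent of Section 2. The idea there is that a point of the associated variety gives a polynomial solution of a Knizhnik–Zamolodchikov (KZ) equation with an irregular singularity.

We use one standard fact throughout. An intertwining operator among simple affine modules with finite-dimensional lowest spaces is determined by the equivariant map it induces on those spaces.

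## 2. Proof of Theorem A

### 2.1. An auxiliary reductive group

To make all forms integral we add a centre, which is removed in §2.4. Let $\mathfrak c$ be a copy of $\mathfrak t$, and let
$$\Lambda=\{(\lambda_0,\lambda')\in\check P\times\check P:\lambda_0-\lambda'\in\check Q\}\subset\mathfrak t\oplus\mathfrak c.$$
Let $G$ be the reductive group with Lie algebra $\mathfrak G=\mathfrak g\oplus\mathfrak c$ and cocharacter lattice $\Lambda$. Let $\check G$ be its dual, with Lie algebra $\check{\mathfrak G}$ and irreducible representations $V_\lambda$, $\lambda\in\Lambda_+$.

Choose $n_0\ge2$ such that $n_0(\,,)$ is even on $\check P$. Then $(\,,)\oplus(n_0-1)(\,,)$ is even on $\Lambda$. Take $k$ times this form as the level of $\mathfrak G$. The shifted level, meaning the level plus half the Killing form, is $-b$. Here $b$ is positive definite and integral on $\Lambda$, and $b=p(\,,)$ on $\mathfrak t$. Write $b\lambda=b(\lambda,\cdot)$.

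### 2.2. The negative level

Let $\mathrm{Gr}$ be the affine Grassmannian of $G$, and $\mathcal L$ a factorizable line bundle of our level [TZ]. Let $\mathcal S(V)$ be the right D-module attached to $V\in\operatorname{Rep}\check G$ by the geometric Satake equivalence [MV]. Put
$$M(V)=\Gamma(\mathrm{Gr},\mathcal S(V)\otimes\mathcal L),\qquad M_\lambda=M(V_\lambda).$$
These are $\widehat{\mathfrak G}$-modules, graded by loop rotation with $\deg t=-1$. The module $M_0$ is the vacuum module. It is simple, because a singular vector of weight $\nu$ in it has conformal weight $-(\nu,\nu+2\rho)/2p\le0$.

Let $\mathbf{Gr}\to\operatorname{Spec}\mathbb C[z]$ be the Beilinson–Drinfeld Grassmannian for the points $z$ and $0$. Let $\mathcal F$ be the intermediate extension of $\mathcal S(V)\boxtimes\mathcal S(V')$ from $z\neq0$. It is flat over $\mathbb C[z]$, with special fibre $\mathcal S(V\otimes V')$ [MV]. Thus $\mathbf M=\Gamma(\mathbf{Gr},\mathcal F\otimes\mathcal L)$ is a $\mathbb C[z]$-module with connection, and
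$$\mathbf M[z^{-1}]=M(V)\otimes M(V')[z^{\pm1}],\qquad \mathbf M/z\mathbf M\hookrightarrow M(V\otimes V').$$
Laurent expansion at $z=0$ gives a map
$$Y_{V,V'}:M(V)\otimes M(V')\to M(V\otimes V')((z))$$
whose coefficients span $\mathbf M/z\mathbf M$. We use two known results.

* **(H1)** (Beilinson–Drinfeld; see [Be], [FB, Ch. 20], [Sh].) These maps make $A=M(\mathcal O(\check G))=\bigoplus_\lambda M_\lambda\otimes V_\lambda^*$ a vertex superalgebra with a $\check G$-action, the *chiral Hecke algebra*. It extends the affine vertex algebra $M_0$, and the construction is equivariant for loop rotation.
* **(H2)** ([FG, §2].) At negative shifted level, twisted D-modules on $\mathrm{Gr}$ have no higher cohomology. This is stated there for simple groups. The centre only adds an ind-affine factor to each component.

**Lemma 1.** *The grading on $M_\lambda$ is bounded below, has finite-dimensional pieces, and agrees with the Sugawara operator $L_0$ up to a constant. If $M_\lambda\ne0$, its lowest piece is irreducible of highest weight $b\lambda$ and lies in every nonzero submodule.*

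*Proof.* The module $M_\lambda$ embeds in the space $M^\circ$ of sections over the open orbit $\mathrm{Gr}^\lambda=G[[t]]/K_\lambda$ of its support. This space is filtered, with symbols in
$$\Gamma(\mathrm{Gr}^\lambda,\omega\otimes\mathcal L\otimes\operatorname{Sym}^m\mathcal N),$$
where $\mathcal N$ is the normal bundle. At $t^\lambda$ the line $\omega\otimes\mathcal L$ has weight $b\lambda$, and
$$\mathcal N_{t^\lambda}=\mathfrak G((t))\big/\big(\mathfrak G[[t]]+t^\lambda\mathfrak G[[t]]t^{-\lambda}\big).$$
This space is positively graded with finite-dimensional pieces. The residue pairing identifies its dual with $\operatorname{Lie}K_\lambda$. Since loop rotation contracts $\mathrm{Gr}^\lambda$ to $G\cdot t^\lambda$, the graded pieces of $M^\circ$ are finite-dimensional. By Borel–Weil, the lowest one is irreducible of highest weight $b\lambda$.

Over $\mathrm{Gr}^\lambda$, our sheaf is a quotient of $\omega\otimes\mathcal L$ tensored with the transfer bimodule. This is a bundle on which $\widehat{\mathfrak G}$ and the rotation vector field act fibrewise, and its fibres are twists of the simple module $M_0$. The difference between $L_0$ and the rotation field commutes with $\widehat{\mathfrak G}$, so it is a scalar on each fibre. By $G[[t]]$-equivariance this scalar is constant.

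Now let $U\subset M^\circ$ be a homogeneous irreducible $G$-submodule killed by $t\mathfrak G[[t]]$. Its symbol at $t^\lambda$ is a nonzero $K_\lambda$-equivariant polynomial map
$$\operatorname{Lie}K_\lambda\to U^*\otimes\mathbb C_{b\lambda}.$$
The $K_\lambda$-conjugates of $(\mathfrak t\oplus\mathfrak c)[[t]]$ are dense in $\operatorname{Lie}K_\lambda$, as one sees by differentiating at a regular constant element. So the map is nonzero on this subspace, on which the maximal torus acts trivially. Hence $b\lambda$ is a weight of $U$. As the shifted level is negative, the $L_0$-eigenvalue of $U$ is at most that of the lowest piece. So $U$ is the lowest piece. ∎

**Lemma 2.** *The coefficients of $Y_{V,V'}$ span $M(V\otimes V')$.*

*Proof.* We may take $V,V'$ irreducible. Put $H^j=H^j(\mathbf{Gr},\mathcal F\otimes\mathcal L)$. By (H2) and the Künneth formula, $H^j$ is $z$-power torsion for $j>0$. The long exact sequence for multiplication by $z$, together with (H2), gives
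$$H^j=0\ \ (j\ge2),\qquad zH^1=H^1,\qquad \ker(z|H^1)=M(V\otimes V')\big/(\mathbf M/z\mathbf M).$$
Since $\deg z=-1$, the grading on $H^1$ is bounded below. We must show that $H^1=0$.

Let $\mathfrak o$ be the Lie algebra of elements of $\mathfrak G\otimes\mathbb C[z,t,(t(t-z))^{-1}]$ vanishing at $t=\infty$. It acts on $\mathcal F\otimes\mathcal L$, and it has a $\mathbb C[z]$-basis of elements of positive degree. It therefore suffices to show that $H^1/\mathfrak oH^1=0$. This module is $z$-divisible and $z$-power torsion, so it suffices to show that it is finitely generated over $\mathbb C[z]$. It is the top cohomology of the Chevalley complex
$$C_\bullet\big(\mathfrak o,R\Gamma(\mathcal F\otimes\mathcal L)\big).$$

Choose $G[[t]]$-equivariant resolutions of the two Schubert varieties, and let $f:\widetilde Y\to\mathbf{Gr}$ be their twisted product. The variety $\widetilde Y$ is smooth and proper over $\mathbb C[z]$, and $f$ is equivariant for the positive loop group. By the decomposition theorem, $\mathcal F$ is a direct summand of the D-module direct image $f_*\omega_{\widetilde Y}$. So we may replace $\mathcal F$ by this direct image.

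Compute it by the relative Spencer complex, form the Chevalley complex, and filter by total order. The associated graded is $\omega_{\widetilde Y}\otimes f^*\mathcal L$ tensored with the Koszul complex of
$$T_{\widetilde Y}\oplus(\mathfrak o\otimes_{\mathbb C[z]}\mathcal O_{\widetilde Y})\longrightarrow f^*T_{\mathbf{Gr}},$$
where the tangent sheaves are relative to $\mathbb C[z]$.

This map is surjective, because $\mathfrak o$ is a complement to the positive loop algebra and the latter acts on $\widetilde Y$. Its restriction to the second summand is the two-term complex computing the cohomology of $\operatorname{ad}\mathcal P(-\infty)$ on $\mathbb P^1$, where $\mathcal P$ is the universal bundle. So the kernel $\mathcal T$ of the whole map is a vector bundle of finite rank.

The associated graded is therefore quasi-isomorphic to $\omega_{\widetilde Y}\otimes f^*\mathcal L\otimes\bigwedge^\bullet\mathcal T$. By properness, the hypercohomology is finitely generated over $\mathbb C[z]$. ∎

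**Proposition 3.** *The Sugawara vector is a conformal vector of $A$, and $M_\lambda$ is the simple module of highest weight $b\lambda$.*

*Proof.* Let $\partial$ be the translation operator. Then $\partial-L_{-1}$ has degree one and commutes with $\widehat{\mathfrak G}$, hence with $L_0$. So it vanishes by Lemma 1.

Let $e_i,e^i$ be dual bases of $V_\lambda,V_\lambda^*$. Apply Lemma 2 to the trivial summand of $V_\lambda\otimes V_\lambda^*$. We obtain finitely many $a_s\in M_\lambda$, $c_s\in M_{\lambda^*}$ and $n_s\in\mathbb Z$ with
$$\sum_s(a_s\otimes e^i)_{(n_s)}(c_s\otimes e_j)=\delta_{ij}\mathbf 1.$$
In particular $M_\lambda\neq0$. Consider the intertwining operator
$$\mathcal I(c,z)u=\sum_jY(c\otimes e_j,z)(u\otimes e^j)\in M_0((z)),\qquad c\in M_{\lambda^*},\ u\in M_\lambda.$$
We have
$$u\otimes e^i=\sum_{s,j}\big((a_s\otimes e^i)_{(n_s)}(c_s\otimes e_j)\big)_{(-1)}(u\otimes e^j).$$
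By weak associativity, the right side is a linear combination of modes of the $a_s\otimes e^i$ applied to coefficients of $\mathcal I(c_s,z)u$. So $\mathcal I(\cdot,z)u=0$ forces $u=0$.

Since $M_0$ is self-dual, $\mathcal I$ gives an embedding of $M_\lambda$ in the contragredient $M_{\lambda^*}'$. Exchanging $\lambda$ and $\lambda^*$ and comparing graded dimensions shows that this is an isomorphism. By the dual of Lemma 1, $M_\lambda$ is generated by its lowest piece. By Lemma 1 itself, it is then simple. ∎

### 2.3. The positive level

We follow the construction of Feigin and Tipunin [FT, Su], whose affine rank one version is in [CNS]. Let $\mathbb W_\mu$ be the Wakimoto module for $\check{\mathfrak G}$ of shifted level $b^{-1}$ and highest weight $\mu$. On $\check{\mathfrak g}$ this is the level $\check k$.

The sum $\mathbb W=\bigoplus_{\mu\in\Lambda}\mathbb W_\mu$ is a $\beta\gamma$-system tensored with the lattice vertex superalgebra of $(\Lambda,b)$. The lowest conformal weight of $\mathbb W_\mu$ is $h_\mu=\frac12b(\mu,\mu+2\check\rho)$.

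The screening currents $\sigma_i=e_i^R\otimes e^{-\check\alpha_i}$ are even vectors of weight one. Here the $e_i^R$ generate the currents of the right action of $\check{\mathfrak n}$. The zero modes $S_i$ of the $\sigma_i$ are derivations commuting with the affine algebra [F, Chs. 6–7].

In suitable coordinates, $S_i$ is the $\mathfrak{sl}_2$ screening operator $S$ at shifted level $1/m$, acting on one tensor factor, where $m=\frac12b(\check\alpha_i,\check\alpha_i)\in\mathbb Z_{\ge1}$. We use two known facts about the $\mathfrak{sl}_2$ Wakimoto modules $W_n$ at these levels [ACGY, CNS].

* **(R1)** The kernel of $S$ on $W_0$ is the affine vertex algebra.
* **(R2)** The map $S^n:W_n\to W_{-n}$ is injective for $n\ge0$. Equivalently, global sections of the Feigin–Tipunin bundles on $\mathbb P^1$ inject into a fibre.

The $S_i$ satisfy the Serre relations. Indeed, for $i\neq j$ put $n=1-(\alpha_i,\check\alpha_j)$ and $\beta=n\check\alpha_i+\check\alpha_j=\check\rho-s_is_j\check\rho$. Then $h_{-\beta}=0$. So the weight one vector $S_i^n\sigma_j$ has the form $e^R\otimes e^{-\beta}$ with $e\in\check{\mathfrak n}$ of weight $\beta$. It vanishes because $\beta$ is not a root.

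The resulting action is locally nilpotent, since $h_\mu\to\infty$ as $\mu\to\infty$. Together with the $\Lambda$-grading, it gives an action of the Borel subgroup $\check B^-$ on $\mathbb W$. Define
$$\mathcal V=(\mathcal O(\check G)\otimes\mathbb W)^{\check B^-}=\bigoplus_{\lambda\in\Lambda_+}V_\lambda\otimes N_\lambda,\qquad N_\lambda=\operatorname{Hom}_{\check B^-}(V_\lambda,\mathbb W).$$
This is a vertex superalgebra with a $\check G$-action, and $v\otimes n\mapsto n(v)$ is a homomorphism $\mathcal V\to\mathbb W$.

We may identify $N_\lambda$ with $\bigcap_i\ker S_i^{(\lambda,\alpha_i)+1}\subset\mathbb W_\lambda$. It contains $e^\lambda$, because $h_{s_i\cdot\lambda}=h_\lambda$ and the lowest space of $\mathbb W_{s_i\cdot\lambda}$ has no vector of weight $\lambda$.

**Lemma 4.** *$N_0$ is the universal affine vertex algebra, and it is simple.*

*Proof.* Let $\mathfrak p_i^-$ be the $i$-th minimal parabolic containing $\check{\mathfrak b}^-$, and $U_i$ the opposite unipotent radical. By (R1), $\ker S_i\subset\mathbb W_0$ is the parabolic Wakimoto algebra: the $\beta\gamma$-system of $U_i$ tensored with the affine vertex algebra of the Levi factor [F, §6.3].

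Filter these algebras by giving degree $0$ to the $\gamma$'s and degree $1$ to all other generators. On associated graded algebras, the inclusions become pullbacks along the arc spaces of the maps
$$\check N\times\check{\mathfrak b}^-\longrightarrow U_i\times\mathfrak p_i^-\longrightarrow\check{\mathfrak G},\qquad (u,y)\mapsto\operatorname{Ad}_uy.$$
These are the big cells of the Grothendieck resolutions. The maps are generically étale, so the pullbacks are injective.

The symbol of an element of $N_0$ is thus a function on a jet scheme of $\check N\times\check{\mathfrak b}^-$ that descends to each $U_i\times\mathfrak p_i^-$. It is invariant under every $s_i$ in the Galois group $W$. So it is a rational function on the jet scheme of $\check{\mathfrak G}$, regular over the images of the étale loci.

These images are open. They contain all regular semisimple elements, because each maximal torus lies in a Borel subgroup opposite to a given one. They also contain the generic points of each hyperplane $\ker\check\alpha_i$, so they meet every component of the discriminant. Their complement therefore has codimension at least two, and the symbol is a polynomial.

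Induction on the filtration proves the first claim. Simplicity follows from [GK], since $r(\check k+h^\vee(\check{\mathfrak g}))=1/p$ is the reciprocal of a positive integer. ∎

**Proposition 5.** *$N_\lambda$ is the simple module of highest weight $\lambda$. The components $N_\lambda\times N_{\lambda^*}\to N_0$ and $N_\lambda\times N_\mu\to N_{\lambda+\mu}$ of the product of $\mathcal V$ are nonzero.*

*Proof.* We first show that every nonzero $n\in N_\lambda$ is injective. Let $v\in\ker n$ be a weight vector, of weight $m$ for the $i$-th $\mathfrak{sl}_2$. Write $v=\sum_{j\ge\max(0,-m)}f_i^jv_j$ with $e_iv_j=0$. If $j$ is maximal with $n(v_j)\ne0$, then applying $S_i^{m+j}$ to $n(v)=0$ gives $S_i^{m+2j}n(v_j)=0$. This contradicts (R2). So all $v_j$ lie in $\ker n$. Hence $\ker n$ is stable under every $e_i$, and it is zero.

The map $Y:\mathbb W\otimes\mathbb W\to\mathbb W((z))$ is injective because $\mathbb W$ is simple [L]. For nonzero $n\in N_\lambda$, $n'\in N_{\lambda^*}$ and dual bases $u_j,u^j$, it follows that
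$$0\ne\sum_jY(u_j\otimes n,z)(u^j\otimes n')\in N_0((z)).\tag{1}$$
This is the first nonvanishing statement. The second follows from $Y(e^\lambda,z)e^\mu\neq0$.

The joint kernel of $L_0$ and the centre of $\check{\mathfrak G}$ on $\mathcal V$ is $\mathbb C\mathbf 1$. So the adjoint module $\mathcal V$ has a unique maximal proper submodule, which is $\check G$-stable. By (1) and Lemma 4, it is zero.

We finish with the argument of [DLM]. Let $n,n'\in N_\lambda$ with $n\ne0$. By the density theorem and weak associativity, some finite sum of modes of $\mathcal V$ sends $v\otimes n$ to $v\otimes n'$ for all $v\in V_\lambda$. Averaging over $\check G$, we may take these modes from $N_0$. So $N_\lambda$ is simple, with highest weight vector $e^\lambda$. ∎

### 2.4. Gluing

Put
$$\widetilde{\mathcal C}=(\mathcal V\otimes A)^{\check G}=\bigoplus_{\lambda\in\Lambda_+}N_\lambda\otimes M_\lambda.$$
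Suppose $V_\nu$ has multiplicity one in $V_\lambda\otimes V_\mu$. Then the $(\lambda,\mu;\nu)$ component of the product is a nonzero multiple of the tensor product of the components for $\mathcal V$ and $A$. By Lemma 2 and Proposition 5, the components $(\lambda,\lambda^*;0)$ and $(\lambda,\mu;\lambda+\mu)$ are nonzero.

The lowest conformal weight of $N_\lambda\otimes M_\lambda$ is additive in $\lambda$. So if $v$ is its highest weight vector, the $2\lambda$-component of $Y(v,z)v$ is regular with nonzero constant term. Skew-symmetry forces $v$ to be even. Hence $\widetilde{\mathcal C}$ is purely even.

It remains to remove the Heisenberg algebra on $\mathfrak c^*\oplus\mathfrak c$, whose form is $b^{-1}\oplus(-b)$. The subspace $\mathfrak i=\{(bc,-c):c\in\mathfrak c\}$ is Lagrangian, and its zero modes act trivially. Take the commutant of $\mathfrak i$ and divide by the ideal generated by $\mathfrak i$. The result is
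$$\bigoplus_{(\lambda_0,\lambda')\in\Lambda_+}\mathcal C(\lambda_0)\otimes|\lambda'\rangle,$$
and its translation operator is the Sugawara $L_{-1}$ of $\mathcal C(0)$.

The vectors $\mathbf 1\otimes|\beta\rangle$, $\beta\in\check Q$, are killed by translation, hence central. Their products are nonzero, so they span a copy of $\mathbb C[\check Q]$, over which the algebra is free. Dividing by the augmentation ideal gives $\mathcal C_{p,\mathfrak g}=\bigoplus_{\lambda\in\check P_+}\mathcal C(\lambda)$.

The two kinds of components above remain nonzero, which gives $(*)$. A nonzero ideal contains some $\mathcal C(\lambda)$, and therefore contains $\mathcal C(0)$. This proves Theorem A. ∎

## 3. Generators and generic orbits

From now on $\mathcal C$ is any vertex algebra with the properties in Theorem A.

Let $\mathfrak d=\check{\mathfrak g}\oplus\mathfrak g$, with simply connected group $D$ and adjoint quotient $\chi:\mathfrak d\to\mathfrak d/\!/D$. The shifted level is the invariant form $\kappa$ equal to $p^{-1}(\,,)\oplus(-p)(\,,)$ on $\mathfrak t\oplus\mathfrak t$. We use it to identify $\mathfrak d^*=\mathfrak d$, and let $J_j,J^j$ be dual bases. The highest weight vector $v_\lambda\in E_\lambda$ has weight
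$$\hat\lambda(h_1,h_2)=(\lambda,h_1+ph_2).$$

For a set $I$ of nodes of the Dynkin diagram, put
$$\mathfrak t_I=\operatorname{span}\{\varpi_i:i\in I\},\qquad \mathfrak a_I=\{(-ph,h):h\in\mathfrak t_I\}.$$
Under $\kappa$, the space $\mathfrak a_I$ is the span of the $\hat\varpi_i$ with $i\in I$. It is Lagrangian in $\mathfrak t_I\oplus\mathfrak t_I$.

Let $R=\mathcal C/C_2(\mathcal C)$. The image of $\mathcal C(\lambda)$ in $R$ is $S(\mathfrak d)E_\lambda$. The product $\mathcal C(\lambda)\cdot\mathcal C(\mu)$ involves only $\nu\le\lambda+\mu$. So giving $\mathcal C(\lambda)$ the degree $(\lambda,2\rho)$ defines an increasing filtration on $R$, compatible with the product and the bracket.

Let $a\in E_\lambda$ and $c\in E_\mu$. Since $\Delta$ is additive, the $\mathcal C(\lambda+\mu)$-component of $a_{(-1)}c$ lies in $E_{\lambda+\mu}$, and that of $a_{(0)}c$ is zero. By $(*)$ and induction on the filtration, $R$ is generated by $\mathfrak d$ and the $E_{\varpi_i}$. This proves the strong generation in Theorem B.

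Let $X=\operatorname{Specm}R$, with moment map $\Phi:X\to\mathfrak d$, and put $\Phi_h=\kappa(\Phi,h)$. For $a\in E_\lambda$ we have
$$L_{-1}a=\sum_j(J_j)_{(-1)}J^ja,\qquad\text{hence}\qquad \sum_jJ_j\cdot(J^ja)=0\ \text{ in }R.\tag{2}$$
Therefore
$$\Phi(x)\cdot x=0\qquad\text{for all }x\in X.\tag{3}$$

**Proposition 6.** *We have $\dim X=2\dim\mathfrak g$. If $Y\subset X$ is an irreducible closed Poisson subvariety and $d=\dim\overline{\chi\Phi(Y)}$, then generic $D$-orbits in $Y$ have codimension $d$.*

*Proof.* We use a horospherical degeneration, as in [P]. Let $\zeta_i\in E_{\varpi_i}^*$ be a lowest weight vector, and put $\zeta_I=\sum_{i\in I}\zeta_i$. By [VP], $Z=\bigcup_ID\zeta_I$ is an irreducible closed subvariety of $\bigoplus_iE^*_{\varpi_i}$. Its coordinate ring is $\bigoplus_\lambda E_\lambda$ with the Cartan product.

By the discussion above, $Y_0=\operatorname{Specm}\operatorname{gr}\mathbb C[Y]$ is a closed subvariety of $\mathfrak d\times Z$ on which the $E_\lambda$ Poisson commute. By the Rees construction, it has pure dimension $\dim Y$.

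Let $Y'$ be a component of $Y_0$. Its image in $Z$ has a dense orbit $D\zeta$, with $\zeta=\zeta_I$ for some $I$. Let $\Omega\subset\mathfrak d$ be the fibre of $Y'$ over $\zeta$. Let $\mathfrak m$ be the Levi subalgebra with centre $\mathfrak t_I\oplus\mathfrak t_I$, and $\mathfrak u$ the negative nilradical. Then
$$\mathfrak d_\zeta=\mathfrak u\oplus[\mathfrak m,\mathfrak m]\oplus\mathfrak a_I,\qquad\mathfrak d_\zeta^\perp=\mathfrak u\oplus\mathfrak a_I.$$
Relation (2) gives $\Omega\subset\mathfrak d_\zeta$. The Hamiltonian flow of $a\in E_{\varpi_i}$ fixes $\zeta$ and translates $\Omega$ by multiples of the functional $J\mapsto(Ja)(\zeta)$. These functionals span $\mathfrak d_\zeta^\perp$. Hence
$$\Omega+\mathfrak d_\zeta^\perp=\Omega\subset\mathfrak d_\zeta.\tag{4}$$

*Dimension.* By (4), $\dim Y\le\dim D\zeta+\dim\mathfrak d_\zeta=2\dim\mathfrak g$.

For the reverse inequality, note that $\nu\le\lambda+\mu$ implies $\Delta_\nu\le\Delta_{\lambda+\mu}$. So vectors of $C_2(\mathcal C)$ have no component in any $E_\nu$. Thus $\operatorname{gr}(R/\mathfrak dR)=\mathbb C[Z]$, and $R/\mathfrak dR$ is a domain. If $Y$ is a component of $X$ containing $\Phi^{-1}(0)$, then $Y_0\supset\{0\}\times Z$. For some $Y'$, the set $I$ then consists of all nodes. In that case $\mathfrak d_\zeta^\perp=\mathfrak d_\zeta$, and (4) gives $\dim Y=2\dim\mathfrak g$.

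*Orbits.* Return to an arbitrary $Y$. No root of $\mathfrak u$ vanishes on $\mathfrak a_I$. So by (4), the open set $\Omega^\circ\subset\Omega$ of elements acting invertibly on $\mathfrak u$ is nonempty. Each such element is conjugate under $\exp\mathfrak u$ to its $\mathfrak m$-component. A fibre of $\chi$ meets $\mathfrak m$ in finitely many orbits of the derived Levi subgroup.

Both groups fix $\zeta$. So on the open set $D\cdot(\Omega^\circ\times\{\zeta\})$ of $Y'$, every fibre of $\chi$ is a finite union of $D$-orbits. Since $\chi(Y')\subset\overline{\chi\Phi(Y)}$, the variety $Y'$ has an orbit of dimension $e\ge\dim Y-d$.

Choose $x_1,\dots,x_e\in\mathfrak d$ and homogeneous $\bar f_1,\dots,\bar f_e\in\operatorname{gr}\mathbb C[Y]$ with $\det(x_i\bar f_j)\neq0$. Lifts $f_j\in\mathbb C[Y]$ then satisfy $\det(x_if_j)\ne0$. So generic orbits in $Y$ have codimension at most $d$. The codimension is at least $d$ because $\chi\Phi$ is invariant. ∎

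## 4. The KZ equation at a point of $X$

### 4.1. Growth of the vacuum solution at negative level

Let $V$ be a finite-dimensional irreducible $\mathfrak g$-module with highest weight $\tau$. On $\operatorname{End}_{\mathfrak t}V$ define
$$\mathsf R_hF=Fh,\qquad \mathsf K_\alpha=\tfrac12(\operatorname{ad}e_\alpha\operatorname{ad}f_\alpha+\operatorname{ad}f_\alpha\operatorname{ad}e_\alpha),\qquad\mathsf C_2=-\tfrac1p\sum_{\alpha>0}\mathsf K_\alpha,$$
where $(e_\alpha,f_\alpha)=1$. Give $V$ a Hermitian form invariant under the compact real form, and use the Hilbert–Schmidt norm. Then $\mathsf C_2$ is self-adjoint and nonpositive, and its kernel is the scalars.

For $s\in\mathfrak t$ define $\Psi(s)=\sum_{n\ge0}\Psi_n(s)$ by
$$\Psi_0=1,\qquad (n-\mathsf C_2)\Psi_n(s)=\Psi_{n-1}(s)\,s.$$
This is an entire function, and $\Psi(s)$ commutes with the centralizer of $s$. The function $z\mapsto\Psi(zs)$ is the unique power series solution of $F'=(\mathsf R_s+z^{-1}\mathsf C_2)F$ with $F(0)=1$.

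Let $\xi\in\mathfrak t_I$ satisfy $\operatorname{Re}\alpha_i(\xi)>0$ for all $i\in I$, and let $\mathfrak l$ be its centralizer. The $\tau(\xi)$-eigenspace of $\xi$ in $V$ is the irreducible $\mathfrak l$-module of highest weight $\tau$. Let $\Pi$ be the projection onto it. Then $\Pi$ spans the $\tau(\xi)$-eigenspace of $\mathsf R_\xi$ on $\operatorname{End}_{\mathfrak l}V$. For $F\in\operatorname{End}_{\mathfrak l}V$, write $F=\ell(F)\Pi+F_\perp$ with $F_\perp\perp\Pi$.

**Lemma 7.** *Along some sequence of real numbers $z\to+\infty$, the line $\mathbb C\Psi(z\xi)$ tends to $\mathbb C\Pi$.*

*Proof.* We may assume $I\ne\emptyset$.

*Step 1: the dynamical equations of [FMTV].* Let $\mathrm{Eu}$ be the Euler operator on $\mathfrak t$, and put
$$\nabla=\mathrm{Eu}-\mathsf R_s-\mathsf C_2,\qquad\nabla_h=\partial_h-\mathsf R_h+\frac1p\sum_{\alpha>0}\frac{\alpha(h)}{\alpha(s)}\mathsf K_\alpha.$$
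The commutator $[\mathsf R_h,\mathsf K_\alpha]$ depends only on $\alpha(h)$, and $\mathsf C_2$ commutes with $\mathsf K_\alpha$. It follows that $[\nabla,\nabla_h]=-\nabla_h$. Since $\nabla\Psi=0$, we get $(\nabla+1)\nabla_h\Psi=0$.

Now $\nabla_h\Psi$ is a sum of homogeneous terms of degrees $n\ge0$, and $n+1-\mathsf C_2$ is invertible. Considering the lowest term gives $\nabla_h\Psi=0$.

Let $\mathcal T=\{s\in\mathfrak t_I:\operatorname{Re}\alpha_i(s)>0\text{ for } i\in I\}$. Along a ray $s(u)=s(0)+uh$ with $s(0),h\in\mathcal T$, we obtain
$$\Psi'=(\mathsf R_h+B)\Psi,\qquad\|B\|\le C_h\big/\min_{i\in I}\operatorname{Re}\alpha_i(s(u)).$$
The operator $\mathsf R_h$ is normal. On $\Pi^\perp\subset\operatorname{End}_{\mathfrak l}V$, its eigenvalues have real part at most $\operatorname{Re}\tau(h)-\delta$, for some $\delta=\delta(h)>0$. So the ratio $\varrho=\|\Psi_\perp\|/\|\ell(\Psi)\Pi\|$ satisfies
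$$\varrho'\le-\delta\varrho+\|B\|(1+\varrho)^2.\tag{5}$$

*Step 2: a real ray.* Let $s=\frac12\operatorname{Re}\xi$. The matrix $\Psi(zs)$ commutes with $s$, so its equation can be written as
$$\Psi'=\tfrac12(s\Psi+\Psi s)+\frac1{pz}\Big(\sum_jX_j\Psi X_j-c\Psi\Big).$$
Here the $X_j$ are a Hermitian orthonormal basis of $\mathfrak g$, and $c=\sum_jX_j^2$ is a scalar. This flow preserves positive semidefinite matrices, and $\Psi(zs)$ is Hermitian and close to $1$ for small $z>0$. Hence
$$\ell(\Psi)'\ge\big(\tau(s)-c/(pz)\big)\ell(\Psi),$$
and $\ell(\Psi(zs))\ge Ce^{\tau(s)z}z^{-c/p}$ for large $z$, with $C>0$.

If $\varrho(zs)>1$ for all large $z$, Step 1 would give $\|\Psi(zs)\|=O(e^{(\tau(s)-\delta/2)z})$. This contradicts the lower bound. So $\varrho(zs)\le1$ for arbitrarily large $z$.

*Step 3: moving to $\xi$.* For such a $z$, follow the segment $zs+u(\xi-s)$, $0\le u\le z$. Its direction lies in $\mathcal T$, and $\|B\|=O(1/z)$ uniformly on it. If $z$ is large, (5) preserves the bound $\varrho\le1$ and then gives $\varrho(z\xi)\le e^{-\delta z}+O(1/z)$. ∎

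### 4.2. Points with semisimple moment

**Proposition 8.** *Let $x\in X$ with $\Phi(x)\in\mathfrak t\oplus\mathfrak t$. After rescaling $x$ by the conformal grading and applying an element of the normalizer of $\mathfrak t\oplus\mathfrak t$, there is a set $I$ such that*
$$\Phi(x)\in\mathfrak a_I,\qquad v_{\varpi_i}(x)\ne0\quad\text{for all }i\in I.$$

*Proof.* Write $\Phi(x)=\xi=(\xi_1,\xi_2)$. After rescaling and conjugating, $\xi_2$ satisfies the hypothesis of Lemma 7 for some $I$. Let $\mathfrak m=\mathfrak m_1\oplus\mathfrak m_2$ be the centralizer of $\xi$.

*Step 1: a polynomial solution.* Let $\phi:\mathcal C\to R\to\mathbb C$ be evaluation at $x$. Fix $\lambda\in\check P_+$, put $\Delta=\Delta_\lambda$, and identify $E_{\lambda^*}=E_\lambda^*$. Define $F(z)\in\operatorname{End}E_\lambda$ by
$$\langle F(z)a,c\rangle=z^{2\Delta}\phi(Y(a,z)c),\qquad a\in E_\lambda,\ c\in E_{\lambda^*}.$$
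Conformal weights are nonnegative and $\phi$ kills $C_2(\mathcal C)$. So $F$ is a polynomial of degree at most $2\Delta$, and its coefficient of $z^{2\Delta}$ satisfies
$$\langle F_{2\Delta}a,c\rangle=a(x)c(x).\tag{6}$$

For dual bases $a_j,a^j$, the vector $\sum_j(a_j)_{(2\Delta-1)}a^j$ is $\mathfrak d$-invariant of weight zero, so it is a multiple of $\mathbf 1$. It is nonzero, because simplicity forces the component $\mathcal C(\lambda)\times\mathcal C(\lambda^*)\to\mathcal C(0)$ to be nonzero. Thus $\operatorname{tr}F(0)\neq0$.

We have $\phi(J_{(-n)}u)=\delta_{n,1}\kappa(\xi,J)\phi(u)$ for $n\ge1$. So (2) gives the KZ equation
$$F'=F\xi+z^{-1}\mathsf CF,\qquad \mathsf CF=2\Delta F-\sum_jJ_jFJ^j=\tfrac12\sum_j[J_j,[J^j,F]].$$

Write $E_\lambda=V_1\otimes V_2$ and $\mathcal E_i=\operatorname{End}_{\mathfrak m_i}V_i$. Replace $F$ by its projection to the $\mathfrak m$-invariants $\mathcal E_1\otimes\mathcal E_2$. This preserves the trace and the equation, which now reads
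$$F'=(\mathsf A_1\otimes1+1\otimes\mathsf A_2)F,\qquad\mathsf A_i=\mathsf R_{\xi_i}+z^{-1}\mathsf C_i.$$
The second factor is the system of §4.1 for $V=V_2$.

*Step 2: the extremal direction occurs in $F$.* The vectors $(\eta\otimes1)F$, for $\eta\in\mathcal E_1^*$, span a $\mathbb C(z)$-subspace of $\mathcal E_2(z)$ stable under $\partial_z-\mathsf A_2$. It extends to a subbundle $\mathcal B$ of the trivial bundle $\mathcal E_2$ on $\mathbb P^1$.

The fibre $\mathcal B_0$ is stable under the residue $\mathsf C_2$. It contains $(\operatorname{tr}\otimes1)F(0)$, which has nonzero trace. Projecting to $\ker\mathsf C_2$ shows that $1\in\mathcal B_0$.

Since $\mathsf C_2$ has no positive eigenvalue, $\mathcal B$ has a horizontal power series section with value $1$ at $0$. By uniqueness, this section is $\Psi(z\xi_2)$. Lemma 7 now gives $\Pi\in\mathcal B_\infty$.

*Step 3: comparing exponents at infinity.* Put $\tau=p(\lambda,\xi_2)$. This is a simple eigenvalue of $\mathsf R_{\xi_2}$ on $\mathcal E_2$. So the dual equation $\hat\ell'=-\hat\ell\mathsf A_2$ has a formal solution
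$$\hat\ell=e^{-\tau z}z^{-\gamma}\big(\ell+O(z^{-1})\big),\qquad\gamma=\ell(\mathsf C_2\Pi).$$
By Step 2, $\hat\ell$ does not annihilate $\mathcal B$. Hence $H=(1\otimes\hat\ell)F$ is a nonzero formal solution of $H'=\mathsf A_1H$. Write
$$H=e^{-\tau z}z^{2\Delta-\gamma-m}\big(H_0+O(z^{-1})\big),\qquad H_0\ne0.$$
The degree bound on $F$ gives $m\ge0$. The two leading terms of the equation give
$$H_0\xi_1=-\tau H_0,\qquad \pi\mathsf C_1H_0=(2\Delta-\gamma-m)H_0,$$
where $\pi$ is the projection to the $(-\tau)$-eigenspace of $\mathsf R_{\xi_1}$.

Let $c_i$ be the $\kappa$-Casimir eigenvalue on $V_i$, so that $c_1+c_2=2\Delta$. Root vectors outside $\mathfrak m_i$ change the $\xi_i$-eigenvalue. So the diagonal block of $\mathsf C_i$ on an eigenspace of $\mathsf R_{\xi_i}$ is multiplication by $c_i-\mathrm{Cas}_{\mathfrak m_i}$.

Apply this to $H_0$ and to $\Pi$. Let $\nu$ be the highest weight of an $\mathfrak m_1$-constituent of $V_1$ on which $H_0$ is nonzero. We obtain
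$$(\nu,\xi_1)=-p(\lambda,\xi_2),\qquad m=p(\nu,\nu+2\rho_1)-p(\lambda,\lambda)-2(\lambda,\rho_2)\ge0,\tag{7}$$
where $\rho_i$ is the half-sum of the positive roots of $\mathfrak m_i$.

*Step 4: matching the two moments.* Apply (7) to $n\lambda$ and let $n\to\infty$. A limit point of $\nu/n$ lies in the convex hull of $W\lambda$ and has length at least $|\lambda|$. So it equals $w\lambda$ for some $w\in W$, and $(w\lambda,\xi_1)=-p(\lambda,\xi_2)$.

Since $\check P_+$ is Zariski dense in $\mathfrak t$ and $W$ is finite, a single $w$ works for all $\lambda$. After conjugating in the first factor, we have $\xi_1=-p\xi_2$. That is, $\xi\in\mathfrak a_I$.

*Step 5: nonvanishing.* Now take $\lambda=\varpi_i$ with $i\in I$. The $(-\tau)$-eigenspace of $\xi_1$ in $V_1$ and the $\tau$-eigenspace of $\xi_2$ in $V_2$ are the highest weight lines. So $\nu=\lambda$, and (7) gives $m=0$.

Therefore $H_0=(1\otimes\ell)F_{2\Delta}$, and the diagonal entry of $F_{2\Delta}$ at $v_\lambda$ is nonzero. The projection in Step 1 did not change this entry, because $\mathbb Cv_\lambda$ is an $\mathfrak m$-stable direct summand. By (6), $v_\lambda(x)\neq0$. ∎

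**Corollary 9.** *If a cocharacter $h$ of $D$ fixes $x\in X$, then $\Phi_h(x)=0$.*

*Proof.* The function $\Phi_h$ is invariant under the centralizer $D^h$, so we may assume that the orbit $D^hx$ is closed. By Matsushima's criterion, the stabilizer of $x$ in $D^h$ is reductive. By (3) and equivariance, $\Phi(x)$ lies in the centre of its Lie algebra. So $\Phi(x)$ is semisimple and commutes with $h$.

Conjugate both into $\mathfrak t\oplus\mathfrak t$ and apply Proposition 8. For $i\in I$, the function $v_{\varpi_i}$ is nonzero at a point fixed by $h$, so $\hat\varpi_i(h)=0$. Since $\Phi(x)$ lies in the span of these $\hat\varpi_i$, we get $\Phi_h(x)=0$. ∎

## 5. End of the proofs

**Proof of Theorem B.** It remains to show that $X$ has finitely many symplectic leaves. Irreducible components, singular loci and degeneracy loci of Poisson varieties are Poisson subvarieties. By noetherian induction, it suffices to show that every irreducible closed Poisson subvariety $Y\subset X$ is symplectic at some smooth point.

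Let $d$ be as in Proposition 6. Choose a dense open $D$-stable subset $Y^\circ$ of the smooth locus on which:

* orbits have codimension $d$;
* $\chi\Phi$ has rank $d$;
* the centralizer of the semisimple part of $\Phi(y)$ has minimal dimension.

Let $\mathfrak m$ be one such centralizer, and $\mathfrak z$ its centre. Let $Y_{\mathfrak m}$ be a connected component of
$$\{y\in Y^\circ:\ \Phi(y)\in\mathfrak m,\ \operatorname{ad}\Phi(y)\text{ is invertible on }\mathfrak m^\perp\}.$$
At these points $\Phi$ is transversal to $\mathfrak m$. So $Y_{\mathfrak m}$ is smooth and
$$T_yY=T_yY_{\mathfrak m}+\mathfrak d\cdot y.\tag{8}$$
By minimality, the semisimple part of $\Phi$ on $Y_{\mathfrak m}$ is its $\mathfrak z$-component $\Phi_{\mathfrak z}$. Thus $P\circ\Phi=P\circ\Phi_{\mathfrak z}$ on $Y_{\mathfrak m}$, for every invariant polynomial $P$.

Choose $y\in Y_{\mathfrak m}$ generic. Since $\mathfrak z$ is the Lie algebra of a torus, the stabilizer $\mathfrak z_y$ is spanned by cocharacters and acts trivially on $Y_{\mathfrak m}$. By Corollary 9,
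$$\Phi_h|_{Y_{\mathfrak m}}=0\qquad\text{for all }h\in\mathfrak z_y.\tag{9}$$

Let $\theta\in T_y^*Y$ lie in the kernel of the Poisson tensor. Then $\theta$ kills $\mathfrak d\cdot y$. By the choice of $Y^\circ$, we have $\theta=d(P\circ\Phi)_y$ for some invariant polynomial $P$. Write $\Phi(y)=s+n$ for the Jordan decomposition, and let $h$ be the gradient of $P$ at $s+n$. Then $\theta=(d\Phi_h)_y$, so $h\cdot y=0$.

The element $h$ commutes with $s+n$, so it lies in $\mathfrak m$. Write $h=h_0+h'$ with $h_0\in\mathfrak z$ and $h'\in[\mathfrak m,\mathfrak m]$. Then $h'$ is the gradient, at the nilpotent element $n$, of the invariant polynomial $P(s+\cdot)$ on $[\mathfrak m,\mathfrak m]$. It has positive weights for an $\mathfrak{sl}_2$-triple through $n$, so it is nilpotent. The stabilizer of $y$ is algebraic, so Jordan decomposition gives $h_0\in\mathfrak z_y$.

Since $P(s'+n)=P(s')$ for $s'\in\mathfrak z$, the element $h_0$ is the gradient of $P|_{\mathfrak z}$ at $s$. So $\theta$ agrees with $d\Phi_{h_0}$ on $T_yY_{\mathfrak m}$, where it vanishes by (9). By (8), $\theta=0$. Hence $Y$ is symplectic at $y$. ∎

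**Proof of Corollary C.** The first statement is Theorem B for $\mathfrak{sl}_2$.

For $\mathfrak g=\mathfrak{sl}_3$ and $p=2$ we have $\Delta_{\varpi_i}=1$. So $\mathcal C_{2,\mathfrak{sl}_3}$ is generated by its weight one Lie algebra
$$\mathfrak f=\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus E_{\varpi_1}\oplus E_{\varpi_2},\qquad\dim\mathfrak f=8+8+18+18=52,$$
whose invariant form is nondegenerate.

The four summands are pairwise non-isomorphic simple $\mathfrak d$-modules, so every ideal is a sum of some of them. An ideal containing either copy of $\mathfrak{sl}_3$ contains both $E_{\varpi_i}$. An ideal containing one $E_{\varpi_i}$ contains $\mathfrak d$, by invariance of the form. So $\mathfrak f$ is simple of dimension $52$, and hence of type $F_4$.

On the first $\mathfrak{sl}_3$, the Killing form of $\mathfrak f$ is $6+12=18=2h^\vee(F_4)$ times the trace form. So this subalgebra has Dynkin index one, and the level of $\mathfrak f$ is $\check k=-5/2$. Since $\mathcal C_{2,\mathfrak{sl}_3}$ is simple, it is $L_{-5/2}(F_4)$. ∎
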